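\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}
\newcommand{\Divf}{\underline{\mathrm{Div}}}
\newcommand{\Mr}{\mathbf{Mr}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
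\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Zo}{\mathrm{Z}_0}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\Xs}{X_{\mathrm{sing}}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\phe}{\varphi}

\title{Generalized Albanese and its dual by means of traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chow group of 0-cycles of degree 0 on a singular projective variety has a
universal regular quotient, the Albanese of Esnault, Srinivas and Viehweg.
In characteristic 0, Russell identified its dual 1-motive in terms of relative
Cartier divisors on a resolution of singularities.

We give a short proof of both statements. The two essential steps are carried
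out by taking traces along finite maps to projective space. The proof uses no
local symbols, no moduli, no Picard groups of singular curves and no estimates
for orders of poles.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Albanese variety of a smooth projective variety is universal among the
algebraic groups that receive a regular homomorphism from the Chow group of
0-cycles of degree 0. Esnault, Srinivas and Viehweg \cite{ESV} proved that such
a \emph{universal regular quotient} $\Alb(X)$ exists for singular $X$ too, if
one uses the Chow group $\CH_0(X)^0$ of Levine and Weibel \cite{LW}. It may
contain copies of $\Gm$ and $\Ga$, so its dual has to be taken among the
generalized 1-motives of Laumon \cite{L}.

Barbieri-Viale and Srinivas \cite{BS} described the dual of the semi-abelian
quotient of $\Alb(X)$, and Russell \cite[Theorem~0.1]{Ru1} that of $\Alb(X)$
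itself. This note gives a short proof of Russell's theorem, the existence of
$\Alb(X)$ included.

\begin{theorem}\label{main}
Suppose that $k$ is algebraically closed of characteristic $0$, and that $Y$
is a projective resolution of singularities of a projective $k$-variety $X$.
Then the subfunctor $\Divf^0_{Y/X}$ of the relative Cartier divisors on $Y$
(Definition~\ref{defF}) is a formal group, the universal regular quotient
$\Alb(X)$ exists, and its dual 1-motive is the class map
\[ \big[\,\Divf^0_{Y/X}\longrightarrow \Pic^0_Y\,\big] \]
from this formal group to the abelian variety $\Pic^0_Y$.
\end{theorem}

A rational map $\phe$ from $Y$ to an algebraic group has a system $\tau_\phe$
of polar divisors, and duality yields a universal map whose polar divisors lie
in a given formal group. This part of \cite{Ru1}, which goes back to Serre
\cite{S2}, is formal, and we only condense it. Two substantial points remain,
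and it is there that our proof differs from the earlier ones.

\smallskip
(A) \emph{A map $\phe$ kills rational equivalence if and only if $\tau_\phe$
has values in $\Divf^0_{Y/X}$.}
In \cite{Ru1} this rests on Rosenlicht's theorem that $\phe$ has a modulus on
each curve, on the theory of local symbols, and on separate computations for
$\Gm$ and $\Ga$. We obtain both directions, for both groups, from one formula:
polar divisors commute with the trace to $\PP^1$.

\smallskip
(B) \emph{The Lie algebra of $\Divf^0_{Y/X}$ has finite dimension.}
In \cite{Ru1} the order of poles is bounded along each prime divisor of $Y$,
using Bertini theorems and the semi-continuity of $\dim\Pic_C$ in families of
singular curves $C$. The algebraic existence proof in \cite{ESV} bounds the
dimension by means of complete intersection curves of high degree. We note
instead that, up to the finite dimensional space $\HH^1(Y,\sO_Y)$, only polar
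parts of global rational functions $a$ occur. For one fixed finite map
$p:X\to\PP^d$, where $d=\dim X$, the rule
\[ a\longmapsto\big(g\mapsto \Tr_p(g\,\der a)\big) \]
embeds these into $\Hom(p_*\sO_X,\Omega^1_{\PP^d})$. So (B) is an instance of
the finiteness of coherent cohomology. This argument also needs no curves
through the exceptional divisors of $Y$, which may fail to exist
(Remark~\ref{exceptional}).

\smallskip
The tools themselves are classical. Traces to $\PP^1$ of maps to groups are
used in Serre's account of Rosenlicht's theory \cite[III, \S 2]{S1}.
Regularity of traces characterizes Rosenlicht's differentials on a singular
curve, and their analogues in higher dimension \cite{Ba}, \cite{HP}. A related
description of the invariant forms of $\Alb(X)$ by dualizing sheaves occurs in
the complex analytic part of \cite{ESV}.

Our method is confined to characteristic 0. Theorem~\ref{main} is extended to
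all characteristics in \cite{Ru2}, again with local symbols. In \cite{Ru3} it
is the starting point for computing $\Alb(X)$ from one curve.

\subsection{Leitfaden}

\textbf{Section~\ref{sec:motives}} states the two classical duality theorems
that we quote.

\textbf{Section~\ref{sec:universal}} translates rational maps to algebraic
groups into morphisms of two-term complexes (Proposition~\ref{dictionary}).
Universal objects can then be read off. The second main result of \cite{Ru1},
a criterion for their existence, follows as Corollary~\ref{criterion}.

\textbf{Section~\ref{sec:chow}} proves (A) on curves
(Proposition~\ref{curve}), then (B) (Proposition~\ref{finite}), and finally
Theorem~\ref{main}. No result of \cite{Ru1} or \cite{ESV} enters the proofs.

\subsection{Notations and Conventions}

The field $k$ is as in Theorem~\ref{main}. Varieties and curves are reduced
but may be reducible, and points are closed points. Algebraic groups are
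commutative and connected, and $\GG$ denotes $\Gm$ or $\Ga$. To
\emph{translate} a rational map to an algebraic group is to add a constant on
each irreducible component. Such maps are extended additively to 0-cycles.

We put $d=\dim X$ and leave aside the trivial case $d=0$. As in
\cite[Section~1]{ESV}, points on components of dimension $<d$ count as
singular (cf.\ Remark~\ref{convention}). We write $X'$ for the closure of
$\Xr=X\setminus\Xs$; thus $X'=X$ if $X$ is equidimensional. The resolution
$Y\to X'$ is an isomorphism over $\Xr$, which we view as a dense open subset
of $Y$. Rational maps on $X$ are rational maps on $\Xr$, or equivalently
on $Y$.

\section{1-Motives}\label{sec:motives}

By Chevalley's theorem an algebraic group $G$ is canonically an extension
\[ 0\to L\to G\to A\to 0 \]
of an abelian variety $A$ by a group $L\cong\Gm^r\times\Ga^s$. The letters $L$
and $A$ keep this meaning.

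By a \emph{formal group} we mean one of the form
$\sF\cong\mathbb{Z}^r\times\widehat{\GG}_{\mathrm a}^s$. A homomorphism from
$\sF$ to a formal or algebraic group amounts to an additive map on $k$-points
together with a linear map on Lie algebras \cite[Section~4]{L}. Both the
$k$-points and the vectors of the Lie algebra will be called \emph{elements}.

The elements of the Cartier dual $L^\vee$ are the homomorphisms
$\lambda:L\to\GG$. The push-out $\lambda_*G$ is a $\GG$-torsor over $A$, and
its class is an element of $A^\vee=\Pic^0_A$. The \emph{dual 1-motive} of $G$
is
\[ G^\vee=[L^\vee\to A^\vee],\qquad \lambda\mapsto[\lambda_*G]. \]

\begin{theorem}[{\cite[(5.2)]{L}}]\label{duality}
The functor $G\mapsto G^\vee$ is an anti-equivalence from algebraic groups to
the category of complexes $[\sF\to P]$, where $\sF$ is a formal group and $P$
an abelian variety.
\end{theorem}

As $\Hom(A,L)$ and $\Hom(L,A)$ vanish, this is a restatement of the formulas
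$\Ext(A,\Gm)=A^\vee(k)$ and $\Ext(A,\Ga)=\HH^1(A,\sO_A)$ of
\cite[VII, \S 3]{S1}. The second theorem is the duality between the Albanese
and the Picard variety, applied to each component (see \cite{La}, \cite{K}).

\begin{theorem}\label{classical}
For a smooth projective variety $Y$, the functor $\Pic^0_Y$ is an abelian
variety with Lie algebra $\HH^1(Y,\sO_Y)$. Every rational map $\alpha$ from
$Y$ to an abelian variety $A$ is a morphism, and $\alpha\mapsto\alpha^*$ is a
bijection from these maps, taken up to translation, onto
$\Hom(A^\vee,\Pic^0_Y)$.
\end{theorem}

\section{Universal Factorization}\label{sec:universal}

In this section $Y$ is any smooth projective variety. The constructions are
those of \cite[Section~2]{Ru1}.

\subsection{Relative Cartier Divisors}\label{sub:div}

A \emph{$\GG$-divisor} on $Y$ is a global section of $\sK_Y^*/\sO_Y^*$ if
$\GG=\Gm$, and of $\sK_Y/\sO_Y$ if $\GG=\Ga$. Here $\sK_Y$ is the sheaf of
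rational functions. We call its local representatives \emph{local equations}.
Its support has pure codimension 1. The coboundary of its local equations is
its \emph{class} $\cl$ in $\HH^1(Y,\sO_Y^*)$ or $\HH^1(Y,\sO_Y)$.

The functor $\Divf_Y$ assigns to a $k$-algebra $R$ the group of Cartier
divisors on $Y\times\Spec R$ which are locally differences of effective ones
that are flat over $R$. Its $k$-points are the $\Gm$-divisors. Its Lie algebra
is the space of $\Ga$-divisors, by $a\mapsto 1+\varepsilon a$. We write
$\Divf^0_Y$ for the preimage of $\Pic^0_Y$ under the class map.

A finitely generated group of $\Gm$-divisors and a finite dimensional space of
$\Ga$-divisors are the elements of a formal group $\sF$, and $\sF$ is a
subfunctor of $\Divf_Y$. Indeed, an $R$-point of $\sF$ is, locally on
$\Spec R$, a pair $(D,\sum\delta_i\otimes r_i)$ with nilpotent $r_i\in R$. If
$a$ and $a_i$ are local equations of $D$ and $\delta_i$, send it to the divisor
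with local equation $a\exp(\sum a_i r_i)$. This is injective: reduction modulo
nilpotents recovers $D$, and then the logarithm recovers
$\sum\delta_i\otimes r_i$. We may therefore describe formal subgroups of
$\Divf^0_Y$, and homomorphisms into them, on elements alone.

\subsection{Rational Maps to Algebraic Groups}

Let $\phe:Y\dra G$ be a rational map and $\bar\phe:Y\to A$ the induced
morphism. Then $\phe$ is a rational section of the $L$-torsor $\bar\phe^*G$.
Line bundles and $\Ga$-torsors are trivial near any finite set $T\subset Y$, so
this torsor has a section near $T$. Hence we can write
\begin{equation}\label{split}
 \phe=\sigma+\psi,\qquad \sigma:Y\dra G \text{ regular near } T,
 \qquad \psi:Y\dra L .
\end{equation}
In any such decomposition $\psi$ is unique up to a map regular near $T$. So for
$\lambda:L\to\GG$ the functions $\lambda\circ\psi$ are the local equations of a
$\GG$-divisor $\tau_\phe(\lambda)$. It is the divisor of a rational section of
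$\bar\phe^*\lambda_*G$, whence
$\cl\tau_\phe(\lambda)=\bar\phe^*[\lambda_*G]$. Thus we have a morphism of
complexes
\[ \phe^\vee=(\tau_\phe,\bar\phe^*):\quad
   [L^\vee\to A^\vee]\longrightarrow[\Divf^0_Y\to\Pic^0_Y]. \]

The following properties are immediate from \eqref{split}. The map $\phe$ is
regular exactly outside the supports of the $\tau_\phe(\lambda)$. Translation
does not change $\phe^\vee$. For a homomorphism $\gamma:G\to G_1$ we have
$(\gamma\circ\phe)^\vee=\phe^\vee\circ\gamma^\vee$. Finally, $\tau_\phe$
commutes with pull-back to a smooth projective curve, provided that the image
of each component meets the domain of $\phe$.

\begin{proposition}\label{dictionary}
The rule $\phe\mapsto\phe^\vee$ is a bijection from the rational maps
$Y\dra G$, taken up to translation, onto the morphisms
$G^\vee\to[\Divf^0_Y\to\Pic^0_Y]$.
\end{proposition}

\begin{proof}
Let $(\tau,\beta)$ be such a morphism. By Theorem~\ref{classical} we have
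$\beta=\alpha^*$ for some $\alpha:Y\to A$, unique up to translation. Since
$G(k)\to A(k)$ is onto, it remains to show that $\alpha^*G$ has a rational
section $\phe$ with $\tau_\phe=\tau$, unique up to translation by $L$.

Choose coordinates $\lambda_i$ on $L\cong\Gm^r\times\Ga^s$. Then $\tau$ is
determined by the $\tau(\lambda_i)$, and $\alpha^*G$ is the fibre product of
the torsors $\alpha^*\lambda_{i*}G$, whose classes are $\cl\tau(\lambda_i)$.
Now a $\GG$-torsor of class $\cl D$ is glued by the coboundary of the local
equations of $D$, so these equations form a rational section with divisor $D$.
Two such sections differ by a morphism $Y\to\GG$, which is constant on each
component.
\end{proof}

\subsection{Universal Objects}

A member $u$ of a class of rational maps to algebraic groups is
\emph{universal} if every member is a translate of $\gamma\circ u$ for a unique
homomorphism $\gamma$. For a formal group $\sF\subset\Divf^0_Y$ let $\Mr_\sF$
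be the class of all $\phe$ with $\im\tau_\phe\subset\sF$.

\begin{theorem}\label{universal}
The class $\Mr_\sF$ has a universal member $u:Y\dra\Alb_\sF(Y)$, and the dual
of $\Alb_\sF(Y)$ is the class map $[\sF\to\Pic^0_Y]$.
\end{theorem}

\begin{proof}
Define $\Alb_\sF(Y)$ by this dual (Theorem~\ref{duality}), and choose $u$ such
that $u^\vee$ is the inclusion (Proposition~\ref{dictionary}). A map $\phe$
lies in $\Mr_\sF$ if and only if $\phe^\vee$ factors through $u^\vee$. In that
case $\phe^\vee=u^\vee\circ\gamma^\vee=(\gamma\circ u)^\vee$ for a unique
$\gamma$.
\end{proof}

The next statement is \cite[Theorem~0.3]{Ru1}. It is not needed for
Theorem~\ref{main}.

\begin{corollary}\label{criterion}
Let $\Mr$ be a class of rational maps from $Y$ to algebraic groups, taken up to
isomorphism and translation, which contains the maps to abelian varieties.
Assume:
\begin{itemize}
\item[(a)] $\phe\in\Mr$ if and only if all the induced maps
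 $\phe_\lambda:Y\dra\lambda_*G$ lie in $\Mr$;
\item[(b)] if $\bar\phe$ factors through a homomorphism of abelian varieties
 $A_1\to A$, then $\phe\in\Mr$ if and only if its lift to $G\times_AA_1$ lies
 in $\Mr$.
\end{itemize}
Then $\Mr$ has a universal member if and only if $\Mr=\Mr_\sF$ for a formal
group $\sF\subset\Divf^0_Y$. For this it is enough that the two classes agree
up to isomorphism once injective homomorphisms are inverted.
\end{corollary}

\begin{proof}
After a translation, $\bar\phe$ factors through the classical Albanese
$\Alb(Y)$. By Theorem~\ref{duality} and Proposition~\ref{dictionary}, the lift
of $\phe_\lambda$ to $\lambda_*G\times_A\Alb(Y)$ depends, up to isomorphism and
translation, only on $\tau_\phe(\lambda)$. Let $\Sigma$ be the set of all
$\tau_\phe(\lambda)$ with $\phe\in\Mr$. By (a) and (b), a map $\phe$ lies in
$\Mr$ if and only if all $\tau_\phe(\lambda)$ lie in $\Sigma$. If $u$ is
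universal, $\Sigma$ consists of the elements of the formal group $\im\tau_u$.
The converse is Theorem~\ref{universal}. Lastly, composition with an injective
homomorphism does not change $\im\tau_\phe$, because each $\lambda$ extends to
the larger linear group. So $\Sigma$ depends only on the localized class.
\end{proof}

\section{Rational Maps and Rational Equivalence}\label{sec:chow}

From now on $X$ and $Y$ are as in Theorem~\ref{main}.

\subsection{Chow Group of Points}

For a projective curve $C$ let $\nu:\Ct\to C$ be the normalization. For a
finite set $S\subset C$ let $\sO_{C,S}$ be the ring of rational functions on
$C$ that are regular at the points of $S$.

A \emph{Cartier curve} is a closed curve $C\subset X$ of pure dimension 1, with
no component in $\Xs$, whose ideal at each point of $C\cap\Xs$ is generated by
a regular sequence. A \emph{relation} on $C$ is a cycle $\nu_*\dv f$ with
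$f\in\sO_{C,C\cap\Xs}^*$. The group $\CH_0(X)$ is the quotient of the group of
0-cycles $\Zo(\Xr)$ by the relations on all Cartier curves. A superscript $0$
means degree 0 on each component of $\Xr$; every relation has this property.

\begin{definition}\label{factors}
A rational map $\phe:X\dra G$ \emph{factors through $\CH_0(X)^0$} if there are
a dense open set $U\subset\Xr$ on which $\phe$ is regular and a homomorphism
$\rho:\CH_0(X)^0\to G(k)$ which agrees with $\phe$ on $\Zo(U)^0$. The
\emph{universal regular quotient} $\Alb(X)$ is the target of a universal map of
this kind.
\end{definition}

\subsection{Traces on Curves}

We use two standard facts about a finite morphism $g:Z\to\PP^1$ from a smooth
projective curve. First, for a rational map $\phe:Z\dra G$ the \emph{trace}
$(\Tr_g\phe)(t)=\phe(g^*[t])$ is a morphism on the set of those $t$ for which
$\phe$ is regular along $g^{-1}(t)$ \cite[III, No.~5, Proposition~8]{S1}; it
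factors through a symmetric power of $Z$. Second, for a rational 1-form
$\omega$ on $Z$ one has \cite[II, No.~12]{S1}
\begin{equation}\label{restrace}
 \Res_t(\Tr_g\omega)=\sum_{q\mapsto t}\Res_q\omega .
\end{equation}

Let $D$ be a $\GG$-divisor on $Z$ with local equation $a$ at $q$. For
$h\in\sO_{Z,q}$ put
\[ \langle D,h\rangle_q=
 \begin{cases} \mathrm{v}_q(a)\,h(q) & \text{if } \GG=\Gm,\\
               \Res_q(a\,\der h)     & \text{if } \GG=\Ga. \end{cases} \]
This linear form in $h$ kills a power of the maximal ideal. Since $k$ has
characteristic 0, it is zero if and only if $q\notin\Supp D$. If $h$ is regular
along $\Supp D$, let $\langle D,h\rangle$ be the sum over $q\in\Supp D$.

For $Z=\Ct$ we write $\nu_*D=0$ if $\sum_{q\mapsto c}\langle D,h\rangle_q=0$
for all $c\in C$ and $h\in\sO_{C,c}$. For $\Gm$ this says that the push-forward
of the Weil divisor vanishes. For $\Ga$ it is, by definition, the vanishing of
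the push-forward of formal infinitesimal divisors of \cite[Section~3.3]{Ru1}.
If a finite set $S$ contains $\nu(\Supp D)$, the Chinese remainder theorem
gives
\begin{equation}\label{crt}
 \nu_*D=0\quad\Longleftrightarrow\quad
 \langle D,g\rangle=0\ \text{ for all } g\in\sO_{C,S}.
\end{equation}

\begin{proposition}\label{curve}
Let $C$ be a projective curve, $S\subset C$ a finite set and $\phe:\Ct\dra G$ a
rational map which is regular outside $\nu^{-1}(S)$. The following are
equivalent:
\begin{itemize}
\item[(i)] $\phe(\dv f)=0$ for all $f\in\sO_{C,S}^*$;
\item[(ii)] $\nu_*\tau_\phe(\lambda)=0$ for all $\lambda:L\to\GG$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $g\in\sO_{C,S}$, and let $\Phi=\Tr_g\phe$ be the trace over those
components of $\Ct$ on which $g$ is not constant. It is regular outside
$g(S)\subset\mathbb{A}^1$. We claim that
\begin{equation}\label{key}
 \langle\tau_\Phi(\lambda),h\rangle=\langle\tau_\phe(\lambda),h(g)\rangle
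 \qquad\text{for all polynomials } h\in k[t].
\end{equation}
A component on which $g$ is constant contributes nothing to the right side,
because a $\Gm$-divisor $\tau_\phe(\lambda)$ has degree 0 there and
$\der h(g)=0$. On the other components write $\phe=\sigma+\psi$ as in
\eqref{split}, near $g^{-1}(g(S))$. Then $\Phi=\Tr_g\sigma+\Tr_g\psi$ is a
decomposition of the same kind near $g(S)$. Hence $\tau_\Phi(\lambda)$ has the
local equation $\lambda\circ\Tr_g\psi$, which is the norm or the trace of the
function $a=\lambda\circ\psi$. So \eqref{key} follows from
$\mathrm{v}_t(\mathrm{N}_g\,a)=\sum_{q\mapsto t}\mathrm{v}_q(a)$ or from
\eqref{restrace}.

(i)$\Rightarrow$(ii). For almost all $t\in k$ the function $g-t$ is a unit of
$\sO_{C,S}$, so $\Phi(t)-\Phi(\infty)=\phe(\dv(g-t))=0$. Thus $\Phi$ is
constant. Taking $h=t$ in \eqref{key} gives
$\langle\tau_\phe(\lambda),g\rangle=0$, and we conclude by \eqref{crt}.

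(ii)$\Rightarrow$(i). The right side of \eqref{key} vanishes for all $h$, by
\eqref{crt}. Polynomials have arbitrary jets along $g(S)$, so $\tau_\Phi=0$.
As $\Pic^0_{\PP^1}=0$, Proposition~\ref{dictionary} shows that $\Phi$ is
constant. If $g$ is a unit, then $0\notin g(S)$ and
$\phe(\dv g)=\Phi(0)-\Phi(\infty)=0$.
\end{proof}

\subsection{The Functor $\Divf^0_{Y/X}$}

For a Cartier curve $C$ the morphism $\Ct\to X$ lifts uniquely to $Y$. We call
a $\GG$-divisor $D$ on $Y$ \emph{null on $C$} if no component of $\Ct$ maps
into $\Supp D$ and the pull-back satisfies $\nu_*(D|_{\Ct})=0$. The following
is the definition of \cite[Propositions~3.23 and 3.24]{Ru1}.

\begin{definition}\label{defF}
The elements of $\Divf^0_{Y/X}$ are those elements of $\Divf^0_Y$ which are
null on every Cartier curve.
\end{definition}

They form an abelian group and a vector space. By Subsection~\ref{sub:div},
they define a formal subgroup of $\Divf^0_Y$ as soon as both are known to be
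finitely generated. We shall test this on preimages of lines.

Let $p:X'\to\PP^d$ be a finite morphism and $U\subset\Xr$ a dense open set.
Let $B\subset\PP^d$ be the union of the locus where $p_*\sO_{X'}$ is not
locally free and the image of the locus where $X'$ meets the other components
of $X$. Since $p_*\sO_{X'}$ is torsion-free, $B$ has codimension at least 2. A
finite morphism of smooth varieties of equal dimension is flat, so
$B\subset p(X'\setminus\Xr)$. Choose a dense open set $W\subset\PP^d$ over
which $p$ is \'etale and such that $p^{-1}(W)\subset U$. Call a line
\emph{good} if it misses $B$ and meets $W$. The general line through any point
outside $B$ is good.

By a \emph{$U$-curve} we mean a Cartier curve all of whose components meet $U$.

\begin{lemma}\label{lines}\leavevmode
\begin{itemize}
\item[(a)] The preimage of a good line is a $U$-curve.
\item[(b)] Every $x\in\Xr$ is a smooth point of some $U$-curve.
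\item[(c)] If a $\GG$-divisor $D$ on $Y$ is null on all $U$-curves, then
 $\Supp D$ misses $\Xr$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The scheme $p^{-1}(\ell)$ is finite, flat and generically \'etale over the
good line $\ell$. So it is reduced, and each component dominates $\ell$ and
therefore meets $U$. Near $p^{-1}(\ell)$ we have $X=X'$, and by flatness the
$d-1$ local equations of $\ell$ pull back to a regular sequence.

(b) Embed $X'$ in a projective space. Let $p$ be the projection from a linear
subspace of codimension $d+1$ which misses $X'$, the embedded tangent space at
$x$, and the cone over $X'\setminus\Xr$ with vertex $x$. This is possible since
all three have dimension at most $d$. Then $p$ is finite, $p$ is \'etale at
$x$, and $p(x)\notin B$. Take the preimage of a good line through $p(x)$.

(c) Otherwise let $x\in\Xr$ be a general point of a component of $\Supp D$.
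Then $D$ has a local equation $we^m$ at $x$, where $w$ is a unit, $e$ is an
equation of the component and $m\neq0$, with $m<0$ if $\GG=\Ga$. For a curve
$C$ as in (b), the point $x$ thus lies in the support of $D|_{\Ct}$. As $\nu$
is an isomorphism over $x$, the divisor $D$ is not null on $C$.
\end{proof}

\begin{proposition}\label{finite}
$\Divf^0_{Y/X}$ is a formal group. For every finite morphism $p:X'\to\PP^d$ one
has
\[ \dim\Lie\big(\Divf^0_{Y/X}\big)\;\le\;
   \dim\HH^1(Y,\sO_Y)+\dim\Hom\big(p_*\sO_{X'},\Omega^1_{\PP^d}\big). \]
\end{proposition}

\begin{proof}
Take $U=\Xr$. By Lemma~\ref{lines}(c) all elements are supported on
$Y\setminus\Xr$. This set contains finitely many prime divisors, so the group
of $k$-points is free of finite rank. It remains to prove the inequality, whose
right side is finite.

An element of the kernel of $\cl:\Lie(\Divf^0_{Y/X})\to\HH^1(Y,\sO_Y)$ has a
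global equation $a$. This is a rational function, regular on $\Xr$, and
$\der a$ does not depend on its choice. For a section $g$ of $p_*\sO_{X'}$ over
an open set $N\subset\PP^d$ consider the rational 1-form
\[ \omega=\Tr_p(g\,\der a) \]
on $\PP^d$. It is regular on $N\cap W$. We claim that it is regular on $N$.

Let $\ell$ be a good line, $C=p^{-1}(\ell)$ and $z\in\ell\cap N$. As $p$ is
finite \'etale over $W$, the form $\omega|_\ell$ is the trace of
$g\,\der a|_{\Ct}$. For $h\in\sO_{\ell,z}$, formula \eqref{restrace} and
integration by parts give
\[ \Res_z(h\,\omega|_\ell)=\sum_{q\mapsto z}\Res_q(hg\,\der a)
   =-\sum_{q\mapsto z}\Res_q\big(a\,\der(hg)\big)=0 . \]
The last sum vanishes because $hg$ is regular at the points of $C$ over $z$,
and the $\Ga$-divisor of $a$ is null on $C$. Hence $\omega|_\ell$ is regular
at $z$.

Suppose that $\omega$ has a pole of order $m>0$ along a prime divisor of $N$
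with local equation $e$. At a general point $z$ of this divisor we have
$z\notin B$, and $e^m\omega$ is regular and nonzero. The general line $\ell$
through $z$ is good, and $(e^m\omega)|_\ell$ is nonzero at $z$. So
$\omega|_\ell$ has a pole at $z$. This contradiction proves the claim.

Therefore $g\mapsto\Tr_p(g\,\der a)$ is a homomorphism of coherent sheaves
$p_*\sO_{X'}\to\Omega^1_{\PP^d}$, and it depends linearly on $a$. If it is
zero, then $\der a=0$, since the trace form is nondegenerate at the generic
point. In that case $a$ is constant on each component, and its $\Ga$-divisor is
zero. So the kernel of $\cl$ embeds into
$\Hom(p_*\sO_{X'},\Omega^1_{\PP^d})$.
\end{proof}

\begin{remark}\label{exceptional}
The proof of \cite[Proposition~3.24]{Ru1} bounds the poles along a prime
divisor of $Y$ with the help of Cartier curves whose proper transforms meet it.
For an exceptional divisor there may be no such curve. A Cartier curve is
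reduced and cut out by a regular sequence along $\Xs$, so it passes only
through Cohen--Macaulay points of $X$. For instance, it avoids the vertex of a
cone over an abelian surface. Passing to the kernel of $\cl$ removes this
difficulty, because the argument for a global function $a$ can ignore subsets
of codimension 2 in $X$.
\end{remark}

\subsection{Universal Regular Quotient}

\begin{theorem}\label{equivalence}
A rational map $\phe:X\dra G$ factors through $\CH_0(X)^0$ if and only if
$\im\tau_\phe\subset\Divf^0_{Y/X}$. In this case one can take $U=\Xr$ in
Definition~\ref{factors}, with the same $\rho$.
\end{theorem}

\begin{proof}
Suppose that $\im\tau_\phe\subset\Divf^0_{Y/X}$. Then $\phe$ is regular on
$\Xr$ by Lemma~\ref{lines}(c). It kills all relations, by
Proposition~\ref{curve} with $S=C\cap\Xs$.

Conversely, let $U$ and $\rho$ be as in Definition~\ref{factors}.
Proposition~\ref{curve} with $S=C\setminus U$ shows that each
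$\tau_\phe(\lambda)$ is null on every $U$-curve $C$. For $U=\Xr$ this is the
assertion, so it remains to enlarge $U$.

By Lemma~\ref{lines}(c), $\phe$ is regular on $\Xr$. By
Proposition~\ref{curve} with $S=C\cap\Xs$, it then kills all relations on
$U$-curves. These relations suffice to move any $x\in\Xr$ into $U$: on a curve
$C$ as in Lemma~\ref{lines}(b), take an invertible rational function which has
a simple zero at $x$ and is a unit at the other points of $C\setminus U$. Hence
$\phe$ and $\rho$ agree on all of $\Zo(\Xr)^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{finite}, $\sF=\Divf^0_{Y/X}$ is a formal subgroup of
$\Divf^0_Y$. By Theorem~\ref{equivalence}, the maps factoring through
$\CH_0(X)^0$ are the members of $\Mr_\sF$. By Theorem~\ref{universal} this
class has a universal member $u$, and its target $\Alb(X)$ is dual to
$[\sF\to\Pic^0_Y]$.

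Finally, $\Alb(X)$ is indeed a quotient of $\CH_0(X)^0$. The image of
$\CH_0(X)^0$ is generated by the sets $u(U_i)-u(U_i)$, where $U_i$ runs over
the components of $\Xr$, so it is a closed connected subgroup. A translate of
$u$ maps into this subgroup. By universality, the identity of $\Alb(X)$ factors
through it.
\end{proof}

\begin{remark}\label{convention}
The convention of \cite{ESV} on components of smaller dimension is not repeated
in \cite{Ru1}, but it cannot simply be dropped. Let $X$ be the union of a plane
and a line $\ell$ meeting in one point $o$, and count the points of
$\ell\setminus\{o\}$ as regular. No Cartier curve contains $\ell$, since its
ideal at $o$ would consist of zero divisors. So every polynomial on
$\ell\setminus\{o\}\cong\mathbb{A}^1$, extended by zero on the plane, factors
through the resulting Chow group. As $\Hom(G,\Ga)$ has finite dimension for
every algebraic group $G$, there is no universal map.
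\end{remark}

\end{document}
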